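\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}
\def\eps{\varepsilon}
\def\al{\alpha}
\def\de{\delta}
\def\kk{\kappa}
\def\om{\omega}
\def\pa{\partial}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\OO{\mathcal O}
\def\GG{\mathcal G}
\def\LL{\mathcal L}
\def\FF{\mathcal F}
\def\uns{\mathrm u}
\def\sta{\mathrm s}

\title[Homoclinic orbits by optimal truncation]{On homoclinic orbits near a
saddle-center point: a short proof by optimal truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldom\'a, Guardia and Pelinovsky proved that the traveling wave equation of the
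modified Kawahara model has homoclinic orbits along a sequence of values of the
singular parameter tending to zero. We give a short, self-contained proof of their
theorem and of the underlying splitting formula, with the same error terms. The
unstable separatrix is continued past the complex poles of the limiting orbit by a
single contraction around an explicit finite sum, and the splitting is computed by
one residue. No solution of the inner equation, auxiliary orbit or complex matching
is needed. The Stokes constant is the limit of an increasing sequence of positive
numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A saddle-center equilibrium in $\RR^4$ has one-dimensional separatrices, and there
is in general no reason for them to meet. When the system is a singular perturbation
of a planar one with a homoclinic loop, they typically miss each other by an
exponentially small distance. For the fifth-order Korteweg--de Vries (KdV) equation,
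this is why solitary waves acquire oscillatory tails; see
\cite{AM,Eckhaus,GJ,Lombardi,PGR}.

Two mechanisms are known to restore the connection. The Stokes constant in front of
the exponential may vanish as a second parameter varies \cite{BGLP,TP}.
Alternatively, the limiting orbit may have two pairs of complex singularities at the
same distance from the real axis, whose contributions cancel for infinitely many
values of the small parameter. The second mechanism was proposed by Alfimov,
Medvedeva and Pelinovsky \cite{AMP}, and it was established for a fourth-order model
by Baldom\'a, Guardia and Pelinovsky \cite{BGP}. Our aim is to obtain the theorem of
\cite{BGP} by a much shorter argument.

\subsection{The model}

Traveling waves of the modified KdV equation with fifth-order dispersion are
described, after scaling, by
\begin{equation}\label{eq:main}
\eps^2u''''+(1-\eps^2)u''-u+u^2+2\gamma u^3=0 .
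\end{equation}
The eigenvalues at the origin are $\pm1$ and $\pm i/\eps$. We fix
$\gamma\in(-\frac19,0)$ throughout. For $\eps=0$ there is the homoclinic solution
\begin{equation}\label{def:u0}
u_0(x)=\frac1{\sqrt{|\gamma|}}\,\frac{\sinh\al}{\cosh x+\cosh\al},
\qquad \al=\cosh^{-1}\frac1{\sqrt{1+9\gamma}}>0 .
\end{equation}
Its singularities nearest to $\RR$ are the four simple poles $\pm\al\pm i\pi$.

\subsection{Main result and its reduction to a splitting formula}

We prove the following statement, which is \cite[Theorem 1.1]{BGP}.

\begin{theorem}\label{thm:main}
Let $\gamma\in(-\frac19,0)$. For every sufficiently large integer $n$ there is a
number
\begin{equation}\label{eq:epsn}
\eps_n=\frac{\al}{n\pi}\left[1+\frac1n\,\OO\left(\frac1{\log n}\right)\right]
\end{equation}
for which \eqref{eq:main} with $\eps=\eps_n$ has an orbit homoclinic to the origin
of $\RR^4$.
\end{theorem}

As in \cite{BGP}, we deduce it by measuring how far the unstable separatrix is from
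being symmetric about its first maximum.

\begin{theorem}\label{thm:splitting}
For small $\eps>0$, the derivative $u'$ has a first zero along the branch of the
unstable manifold which leaves the origin with $u>0$, and this zero is simple. Let
$u^\uns$ be the solution on that branch for which the zero is $x=0$. Then
\begin{equation}\label{eq:splitting}
(u^\uns)'''(0)=-\frac{2\Theta}{\sqrt{|\gamma|}\,\eps^4}\,e^{-\pi/\eps}
\left(\sin\frac\al\eps+\OO\left(\frac1{|\log\eps|}\right)\right),
\end{equation}
where $\Theta>0$ is the absolute constant of Lemma~\ref{lem:coeff}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The local unstable manifold depends continuously on $\eps>0$ and the first zero of
$u'$ is simple, so $(u^\uns)'''(0)$ is continuous in $\eps$. By
\eqref{eq:splitting}, it has opposite signs at the two points
$\al/\eps=n\pi\pm C/\log n$ if $C$ is a large constant and $n$ is large. Hence it
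vanishes at some $\eps_n$ of the form \eqref{eq:epsn}. For this value, $u^\uns(x)$
and $u^\uns(-x)$ solve \eqref{eq:main} with the same Cauchy data at $x=0$. Thus
$u^\uns$ extends to an even solution on $\RR$, which is homoclinic.
\end{proof}

\begin{remark}
Put $u^\sta(x)=u^\uns(-x)$ and $v=u''-u+u^2+2\gamma u^3$. At $x=0$ the two
separatrices share the values of $u,u',v$, while
$(v^\uns)'(0)-(v^\sta)'(0)=2(u^\uns)'''(0)$. So \eqref{eq:splitting} is the splitting
formula of \cite[Theorem 1.2]{BGP}. The arXiv version prints that theorem with the
factor $\eps^{-3}$, but the formulas of its Section~2.5, from which the theorem is
derived, have $\eps^{-4}$ as we do.
\end{remark}

Section \ref{sec:details} states the intermediate results and derives
Theorem~\ref{thm:splitting} from them. They are proved in Sections
\ref{sec:approx}--\ref{sec:axis} and Appendix \ref{app:coeff}. No result of
\cite{BGP} is used.

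\subsection{Approaches to exponentially small splitting}

The standard rigorous approach goes back to Lazutkin; see \cite{Gelfreich}, and
\cite{BGM} for a recent application. One continues both separatrices to the vicinity
of a singularity, constructs two solutions of an inner equation, finds their
difference, matches them with the separatrices, and carries the difference back to
the real axis. In \cite{BGP} each separatrix is continued only to the first pair of
poles that it meets. The gap is bridged by an auxiliary orbit on the same energy
level, and a separate argument shows that the Stokes constant is nonzero.

A different approach truncates a divergent expansion at its least term and reads the
exponentially small term from the residual \cite{Berry,CKA}; see \cite{Trinh} for the
fifth-order KdV equation. For nonlinear problems it is mostly used formally, or to
obtain upper bounds as in \cite{IL}. Our proof is a rigorous version of this idea, in
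four steps.

\begin{enumerate}
\item Take as approximate solution a linear combination of even derivatives of
$u_0$. Truncate it at the term which is least at distance $\kk\eps$ from a pole,
where $\kk\approx\frac23|\log\eps|$. Near the pole, the residual is then essentially
one monomial (Proposition~\ref{prop:approx}).
\item Correct this sum to the unstable solution in a half-strip of half-width
$\pi-\kk\eps$ which contains a segment of the imaginary axis
(Theorem~\ref{thm:unstable}).
\item Compute the fast part of the correction at the top of that segment by a
residue (Lemma~\ref{lem:residue}).
\item Descend along the imaginary axis, which stays away from the poles, to $x=0$
(Proposition~\ref{prop:axis}).
\end{enumerate}

The simplification comes from the choice of $\kk$. On the edge of the half-strip,
the oscillation created at the pole has amplitude about
$M=\eps^{-1}e^{-\kk}\approx\eps^{-1/3}$. This is large enough to dominate the effect
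of the rest of the residual. It is also small enough for the cubic term to be
harmless, because $\eps M^2\to0$. The solution can therefore be continued past the
pole with every oscillatory integral bounded by the integral of its modulus.

Several other ingredients are borrowed. Detecting asymmetry through the imaginary
part on the imaginary axis is a classical device \cite{AM,KS}. A logarithmic
distance to the singularity is also used in \cite{BGP}. Our coefficients are those
of the formal inner series, whose sign pattern was observed in
\cite[Appendix B]{BGP}. The link between late coefficients and the Stokes constant
appears in \cite{BGLP,GJ,PGR}. Finally, our approximate solution can be viewed as a
polynomial version of the wavenumber ansatz of \cite{AY}.

\section{Details of the proof}\label{sec:details}

We assume that $\eps>0$ is small. Constants, including those implied by $\OO$,
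$\lesssim$ and $\asymp$, depend only on $\gamma$. We set
\begin{equation}\label{def:parameters}
N=\left\lfloor\tfrac13|\log\eps|\right\rfloor,\quad \kk=2N+4,\quad
h=\pi-\kk\eps,\quad M=\eps^{-1}e^{-\kk}\asymp\eps^{-1/3},
\end{equation}
and work in the half-strip
\[
D=\{x\in\CC:\ \Rp x\le\al/2,\ |\Ip x|\le h\}.
\]
A function on $D$ is called \emph{real-analytic} if it is continuous, holomorphic in
the interior, and real on the real axis. Such functions commute with conjugation, so
all estimates are stated in the upper half $D_+$ of $D$. There we write
\[
x=t+iy,\qquad \de=\pi-y,\qquad z=x+\al-i\pi,\qquad d=\min\{1,|z|\}.
\]
Note that $\kk\eps\le\de\le|z|$ and $\de\lesssim d$.

\subsection{The unperturbed solution}

With $\beta=|\gamma|^{-1/2}$ and $u=\beta w$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:w}
(1+\eps^2\pa_x^2)(1-\pa_x^2)w=f(w),\qquad f(w)=\beta w^2-2w^3 .
\end{equation}
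The function $w_0=\sinh\al/(\cosh x+\cosh\al)$ solves $(1-\pa_x^2)w_0=f(w_0)$, and
it is $\OO(e^{\Rp x})$ in the half-plane $\Rp x\le-3\al/2$. Its residue at $z=0$ is
$1$, so $r=w_0-1/z$ is holomorphic near the closed rectangle
$-2\al\le t\le\al/2$, $0\le y\le\pi$. In particular,
\begin{equation}\label{est:w0}
|w_0|\lesssim e^td^{-1}\quad\text{and}\quad|w_0|\le\de^{-1}+\OO(1)
\qquad\text{in }D_+ .
\end{equation}

\subsection{The approximate solution}

Define numbers $b_n$ and $c_n=(2n)!\,b_n$ by $b_0=1$ and
\begin{equation}\label{eq:recurrence}
(2n+2)!\,(b_n-b_{n-1})=2\sum_{\substack{j,k,l\ge0\\ j+k+l=n}}c_jc_kc_l,
\qquad n\ge1 .
\end{equation}
This recurrence says that $A=\sum_{n\ge0}(-1)^nc_n\eps^{2n}z^{-2n-1}$ formally solves
$\eps^2A''''+A''=2A^3$. The next lemma is proved in Appendix \ref{app:coeff}.

\begin{lemma}\label{lem:coeff}
The sequence $b_n$ is well defined, increasing and bounded, and
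$\Theta:=\pi\lim b_n>0$ satisfies $\pi b_n=\Theta+\OO(1/n)$. Moreover, for $n\ge1$,
\begin{gather}
c_n\le(2n+1)(2n+2)\,c_{n-1},\label{est:ratio}\\
c_jc_kc_l\le4c_{n-1}\qquad\text{if }j+k+l=n\text{ and }j,k,l<n.\label{est:triple}
\end{gather}
\end{lemma}

We introduce a differential operator $T$, the approximate solution $a$, and its
residual $R$:
\[
T=\sum_{n=0}^N(-1)^nb_n\eps^{2n}\pa_x^{2n},\qquad a=Tw_0,\qquad
R=f(a)-(1+\eps^2\pa_x^2)(1-\pa_x^2)a .
\]
Both $a$ and $R$ are even meromorphic functions, real on $\RR$. In $D_+$, the main
part of $R$ is
\begin{equation}\label{def:R0}
R_0=\begin{cases}
(-1)^Nb_N\,\kk!\,\eps^{\kk-2}z^{-\kk-1},& t\ge-2\al,\\
0,& t<-2\al,
\end{cases}
\end{equation}
in the following sense, established in Section \ref{sec:approx}.

\begin{proposition}\label{prop:approx}
In $D_+$ we have
\[
|a-w_0|\lesssim\eps^2e^td^{-3},\qquad
|R-R_0|\lesssim\kk^{-1}|R_0|+\eps^2e^{2t}d^{-4}.
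\]
\end{proposition}

\subsection{The unstable solution}

We look for $w=a+p+q$, where the slow part $p$ and the fast part $q$ satisfy
\begin{equation}\label{eq:system}
p-p''=H[p+q],\qquad q''+\eps^{-2}q=H[p+q],\qquad p'(0)=0,
\end{equation}
with
\[
H[\xi]=\frac{f(a+\xi)-f(a)+R}{1+\eps^2}.
\]
Such a $w$ solves \eqref{eq:w}, because
\[
(1+\eps^2\pa_x^2)(1-\pa_x^2)(p+q)
=(1+\eps^2\pa_x^2)H+\eps^2(1-\pa_x^2)H=(1+\eps^2)H .
\]
Since $a$ is even and $(p+q)''=p-\eps^{-2}q$, it also satisfies
\begin{equation}\label{eq:atzero}
w'(0)=q'(0),\qquad w'''(0)=-\eps^{-2}q'(0).
\end{equation}

On exponentially decaying functions, $\pa_x^2+\eps^{-2}$ has the right inverse
\[
\GG_2[g](x)=\eps\int_0^\infty\sin(s/\eps)\,g(x-s)\,ds .
\]
We measure the correction with the increasing weight
\[
\om(y)=\eps^2\de^{-7/3}+M(\kk\eps/\de)^{\kk-1},\qquad0\le y\le h .
\]
By \eqref{def:parameters},
\begin{equation}\label{est:omega}
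\om\lesssim M\ \text{ on }[0,h],\qquad
\om\asymp\om''\asymp\eps^2\ \text{ on }[0,1].
\end{equation}
Section \ref{sec:unstable} contains the proof of the following theorem.

\begin{theorem}\label{thm:unstable}
System \eqref{eq:system} has a real-analytic solution $(p,q)$ on $D$ such that
\[
|p+q|\lesssim e^t\om(y)\ \text{ in }D_+,\qquad q(ih)=\GG_2[R_0](ih)+\OO(M/\kk).
\]
\end{theorem}

\subsection{The asymptotic formula}

The leading term of $q(ih)$ is explicit.

\begin{lemma}\label{lem:residue}
We have $\GG_2[R_0](ih)=-\pi b_NMe^{-i\al/\eps}+\OO(1)$.
\end{lemma}

\begin{proof}
The substitution $s=\al-\eps\sigma$ gives
\[
\GG_2[R_0](ih)=\frac{(-1)^Nb_N}{\eps}\int_{-\al/\eps}^{\al/\eps}
\frac{\kk!\,\sin(\al/\eps-\sigma)}{(\sigma-i\kk)^{\kk+1}}\,d\sigma .
\]
Extending the integral to $\RR$ changes the right-hand side by
$\OO(\eps^{-1}(\kk\eps/\al)^\kk)=\OO(1)$. Write the sine as a sum of two
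exponentials. The one containing $e^{-i\sigma}$ contributes zero, as we see by
closing the contour in the lower half-plane. The other is
$-e^{-i\al/\eps}e^{i\sigma}/(2i)$, and
\[
\int_\RR\frac{\kk!\,e^{i\sigma}}{(\sigma-i\kk)^{\kk+1}}\,d\sigma
=2\pi i\cdot i^\kk e^{-\kk}=2\pi i\,(-1)^Ne^{-\kk}.\qedhere
\]
\end{proof}

The last ingredient, proved in Section \ref{sec:axis}, transfers this information to
$x=0$.

\begin{proposition}\label{prop:axis}
The solution of Theorem \ref{thm:unstable} satisfies
\[
\Ip q(ih)=\tfrac12\,\eps\,e^{h/\eps}\,q'(0)\,\big(1+\OO(\eps^{1/3})\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:splitting}]
Theorem \ref{thm:unstable} and Lemmas \ref{lem:coeff} and \ref{lem:residue} give
$\Ip q(ih)=\Theta M\big(\sin(\al/\eps)+\OO(1/\kk)\big)$. As
$Me^{-h/\eps}=\eps^{-1}e^{-\pi/\eps}$, Proposition \ref{prop:axis} yields
\begin{equation}\label{eq:qprime}
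q'(0)=2\Theta\,\eps^{-2}e^{-\pi/\eps}\big(\sin(\al/\eps)+\OO(1/\kk)\big).
\end{equation}

By Proposition \ref{prop:approx}, Theorem \ref{thm:unstable} and \eqref{est:omega},
we have $|w-w_0|\lesssim\eps^2e^t$ in the part of $D$ where $|y|\le1$. By Cauchy's
estimates, the first four derivatives of $w-w_0$ obey the same bound for real
$t\le\al/4$. In particular, $\beta w$ lies on the positive branch of the unstable
manifold. Fix $t_0\in(0,\al/4]$ such that $w_0''<0$ on $[-t_0,t_0]$, and note that
$w_0'\gtrsim e^t$ for $t\le-t_0$. It follows that $w'$ has exactly one zero $\tau$ in
$(-\infty,t_0]$, that this zero is simple, and that $|\tau|\lesssim|w'(0)|$. Thus
$u^\uns(x)=\beta w(x+\tau)$, and by \eqref{eq:atzero},
\[
(u^\uns)'''(0)=\beta w'''(0)+\OO(|\tau|)
=-\beta\eps^{-2}q'(0)\big(1+\OO(\eps^2)\big).
\]
Together with \eqref{eq:qprime}, this is \eqref{eq:splitting}.
\end{proof}

\section{The residual of the truncated series}\label{sec:approx}

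This section proves Proposition \ref{prop:approx}. Suppose that a function $g$
satisfies $|g^{(k)}(x)|\le Kk!\rho^{-k}$ at a point $x$ for all $k\ge0$, with
$\rho\ge\kk\eps$. For $0\le j\le4$, the numbers $(2n+j)!(\eps/\rho)^{2n}$ decrease
with $n$ as long as $n\le N$, because $2N+j\le\kk$. Bounding the terms with $n\ge2$
by the one with $n=2$, and using that $b_n$ is bounded, we obtain
\begin{equation}\label{est:T}
|\pa_x^j(Tg-g)(x)|\lesssim K\rho^{-j}\big[(\eps/\rho)^2+N(\eps/\rho)^4\big]
\lesssim K\eps^2\rho^{-2-j}.
\end{equation}

\subsection{Away from the pole}

Let $t<-2\al$. By Cauchy's estimates with $\rho=\al/2$, we may apply \eqref{est:T} to
$w_0$ with $K\lesssim e^t$, and to $f(w_0)$ with $K\lesssim e^{2t}$. Hence
$a-w_0=\OO(\eps^2e^t)$. Since $(1-\pa_x^2)a=T[f(w_0)]$, we also have
\[
R=\big(f(a)-f(w_0)\big)-\big(T[f(w_0)]-f(w_0)\big)-\eps^2\pa_x^2T[f(w_0)]
=\OO(\eps^2e^{2t}).
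\]

\subsection{Near the pole}

Let $t\ge-2\al$, so that $e^t\asymp1$ and $d\asymp|z|$. Write $a=A+B$ with
$A=T(1/z)$ and $B=Tr$. We apply \eqref{est:T} to $1/z$ with $\rho=|z|$, $K=1/|z|$,
and to $r$ with $\rho$ and $K$ constant. For $0\le j\le4$ this gives
\begin{equation}\label{est:AB}
|\pa_x^j(A-1/z)|\lesssim\eps^2|z|^{-3-j},\qquad|\pa_x^j(B-r)|\lesssim\eps^2,
\end{equation}
and the bound for $a-w_0$ follows. Next,
\begin{equation}\label{eq:Rsplit}
R=\big[\eps^2A''''+A''-2A^3\big]+\eps^2\big[B''''-a''\big]+\big[B''+F(A,B)\big],
\end{equation}
where the polynomial $F(A,B)=f(A+B)+2A^3-A-B$ has degree two in $A$. The second term
of \eqref{eq:Rsplit} is $\OO(\eps^2|z|^{-3})$. The third would vanish if $(A,B)$ were
replaced by $(1/z,r)$, by the equation for $w_0$. Between these two points we have
$\pa_AF=\OO(|z|^{-1})$ and $\pa_BF=\OO(|z|^{-2})$. By \eqref{est:AB}, the third term
is therefore $\OO(\eps^2|z|^{-4})$.

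In the first term of \eqref{eq:Rsplit}, we insert
$A=\sum_{n=0}^N(-1)^nc_n\eps^{2n}z^{-2n-1}$. The powers $\eps^{2n}$ with $n\le N$
cancel by \eqref{eq:recurrence}, and the last summand of $\eps^2A''''$ is $R_0$. Thus
\[
\big|\eps^2A''''+A''-2A^3-R_0\big|
\le\frac2{|z|^3}\sum_{\substack{0\le j,k,l\le N\\ j+k+l>N}}\mu_j\mu_k\mu_l,
\qquad\mu_n=c_n\Big(\frac\eps{|z|}\Big)^{2n}.
\]
By \eqref{est:ratio} and $|z|\ge\kk\eps$, we have $\mu_0\ge\dots\ge\mu_N$. So a
product $\mu_j\mu_k\mu_l$ can only grow when we lower its indices until their sum is
$N+1$. By \eqref{est:triple}, it is then at most $4c_N(\eps/|z|)^{2N+2}$. Since
$b_N\kk!\ge(2N+1)^4c_N$, the right-hand side is at most
\[
8(N+1)^3c_N\,\eps^{\kk-2}|z|^{-\kk-1}\lesssim\kk^{-1}|R_0| .
\]
Proposition \ref{prop:approx} is proved.\qed

\section{The unstable solution in the half-strip}\label{sec:unstable}

This section proves Theorem \ref{thm:unstable}. From the definition of $\om$ and
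\eqref{def:parameters},
\begin{equation}\label{est:omega2}
\begin{gathered}
\om''\ge\tfrac{70}9\,\de^{-2}\om,\qquad \de\,\om\lesssim\kk\eps M\lesssim\kk^{-2},\\
\om''\asymp\eps^2\de^{-13/3}+M\eps^{-2}(\kk\eps/\de)^{\kk+1}.
\end{gathered}
\end{equation}

\subsection{Linear estimates}

We first compare the residual with the weight.

\begin{lemma}\label{lem:source}
In $D_+$ we have
\[
|R|\lesssim e^{2t}\om'',\qquad|\GG_2[R_0]|\lesssim e^{2t}\om,\qquad
|\GG_2[R-R_0]|\lesssim\kk^{-1}e^{2t}\om .
\]
\end{lemma}

\begin{proof}
By Stirling's formula, $|R_0|\lesssim M\eps^{-2}\kk^{-1/2}(\kk\eps/|z|)^{\kk+1}$.
Moreover $R_0=0$ for $t<-2\al$. The first bound now follows from Proposition
\ref{prop:approx} and \eqref{est:omega2}. Along a horizontal line, Bernoulli's
inequality gives
\[
\int_\RR\frac{dt}{|z|^{\kk+1}}
=\de^{-\kk}\int_\RR\frac{ds}{(1+s^2)^{(\kk+1)/2}}
\le\de^{-\kk}\int_\RR\frac{ds}{1+\kk s^2/2}\lesssim\de^{-\kk}\kk^{-1/2}.
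\]
Therefore
\begin{equation}\label{est:R0int}
\eps\int_0^\infty|R_0(x-s)|\,ds\lesssim e^{2t}M(\kk\eps/\de)^\kk\le e^{2t}\om,
\end{equation}
which implies the second bound. Similarly, $d^{-k}\le1+|z|^{-k}$ gives
\begin{equation}\label{est:line}
\eps\int_0^\infty e^{2(t-s)}d(x-s)^{-k}\,ds\lesssim\eps\,e^{2t}\de^{1-k}
\le\kk^{-1}e^{2t}\de^{2-k},\qquad k=2,4 .
\end{equation}
The third bound follows from Proposition \ref{prop:approx}, \eqref{est:R0int} and
\eqref{est:line} with $k=4$, because $\eps^2\de^{-2}\lesssim\om$.
\end{proof}

Next we invert $\LL=-\pa_x^2+1-f'(w_0)$. The odd function $\zeta_1=w_0'$ solves
$\LL\zeta=0$, and $\zeta_1'(0)\ne0$. Let $\zeta_2$ be the solution on $D$ with
$\zeta_2(0)=-1/\zeta_1'(0)$ and $\zeta_2'(0)=0$, so that
$\zeta_1\zeta_2'-\zeta_1'\zeta_2=1$. For real $t\le-1$ we have $\zeta_1\asymp e^t$
and $(\zeta_2/\zeta_1)'=\zeta_1^{-2}$. Hence, for real $t\le\al/2$,
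\begin{equation}\label{est:zeta}
|\zeta_1|+|\zeta_1'|\lesssim e^t,\qquad|\zeta_2|+|\zeta_2'|\lesssim e^{-t}.
\end{equation}
We define
\[
\GG_1[g](x)=\zeta_1(x)\int_0^x\zeta_2\,g\,ds-\zeta_2(x)\int_{-\infty}^x\zeta_1\,g\,ds,
\]
where the paths lie in $D$ and the second one starts along the real axis.

\begin{lemma}\label{lem:slow}
Let $g$ be real-analytic on $D$ with $|g|\le e^{2t}\om''$ in $D_+$. Then
$p=\GG_1[g]$ is real-analytic, $\LL p=g$, $p'(0)=0$, and $|p|\lesssim e^t\om$ in
$D_+$.
\end{lemma}

\begin{proof}
Only the bound needs proof. On the real axis, \eqref{est:zeta} and \eqref{est:omega}
give $|p|+|p'|\lesssim e^t\om(0)$. By \eqref{est:w0}, there is a constant
$\Lambda\ge1$ such that
\[
|1-f'(w_0)|\le1+2\beta|w_0|+6|w_0|^2\le V(y):=7\de^{-2}+\Lambda^2 .
\]
Fix $t$ and integrate $\LL p=g$ twice in the vertical direction. For some constant
$C$, the function $\varphi(y)=e^{-t}|p(t+iy)|$ satisfies
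\[
\varphi(y)\le C\om(0)(1+y)+\int_0^y(y-s)\big[V(s)\varphi(s)+C\om''(s)\big]\,ds .
\]
Put $\Omega=e^{\Lambda y}\om$. Then $\Omega'(0)\ge\Omega(0)=\om(0)$. Since
$\frac9{10}\om''\ge7\de^{-2}\om$ by \eqref{est:omega2}, we also have
\[
\Omega''\ge e^{\Lambda y}(\om''+\Lambda^2\om)\ge V\Omega+\tfrac1{10}\om''.
\]
So $10C\Omega$ satisfies the reverse integral inequality. Gronwall's lemma, applied
to the positive part of $\varphi-10C\Omega$, gives $\varphi\le10C\Omega\lesssim\om$.
\end{proof}

\subsection{The contraction}

Let $X$ be the real Banach space of real-analytic functions on $D$ with finite norm
$\|\xi\|=\sup_{D_+}|\xi|/(e^t\om)$. We set $\FF=\FF_1+\FF_2$, where
\[
\FF_2[\xi]=\GG_2\big[H[\xi]\big],\qquad
\FF_1[\xi]=\GG_1\big[H[\xi]-f'(w_0)(\xi-\FF_2[\xi])\big].
\]
If $\xi=\FF[\xi]$, then $p=\FF_1[\xi]$ and $q=\FF_2[\xi]$ solve \eqref{eq:system}.
Indeed, $\xi-q=p$, so $\LL p=H[\xi]-f'(w_0)p$, that is, $p-p''=H[\xi]$.

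By \eqref{est:w0} and \eqref{est:omega2}, we have $|f'(w_0)|\,\om\lesssim\om''$.
Lemmas \ref{lem:source} and \ref{lem:slow} therefore give $\|\FF[0]\|\le K_0$ for
some constant $K_0$.

Let $\|\xi\|\le2K_0$. By Proposition \ref{prop:approx},
$|a+\xi-w_0|\lesssim e^t(\eps^2d^{-3}+\om)$. Using \eqref{est:w0}, \eqref{est:omega}
and \eqref{est:omega2}, we deduce that
\[
|a+\xi|\lesssim e^t(d^{-1}+M),\qquad|a+\xi-w_0|\lesssim e^t\kk^{-2}\de^{-1}.
\]
For $\xi_1,\xi_2$ in this ball we write $H[\xi_1]-H[\xi_2]=m\cdot(\xi_1-\xi_2)$,
where $(1+\eps^2)m$ is the average of $f'(a+\xi)$ over the segment from $\xi_1$ to
$\xi_2$. As $f'(w)=2\beta w-6w^2$, the last two bounds imply
\[
|m|\lesssim e^t(d^{-2}+M^2),\qquad|m-f'(w_0)|\lesssim e^t\kk^{-2}\de^{-2}.
\]
The weight $\om$ is constant on horizontal lines, and $\eps M^2\asymp\eps^{1/3}$.
Hence \eqref{est:line} with $k=2$ yields
\begin{equation}\label{est:Lip}
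\begin{aligned}
|\FF_2[\xi_1]-\FF_2[\xi_2]|
&\lesssim(\kk^{-1}+\eps M^2)\,e^{2t}\om\,\|\xi_1-\xi_2\|\\
&\lesssim\kk^{-1}e^{2t}\om\,\|\xi_1-\xi_2\| .
\end{aligned}
\end{equation}
Furthermore, $\FF_1[\xi_1]-\FF_1[\xi_2]=\GG_1[g]$ with
\[
g=\big(m-f'(w_0)\big)(\xi_1-\xi_2)+f'(w_0)\big(\FF_2[\xi_1]-\FF_2[\xi_2]\big),
\]
and $|g|\lesssim\kk^{-1}e^{2t}\om''\|\xi_1-\xi_2\|$ because $\de^{-2}\om\le\om''$. By
Lemma \ref{lem:slow}, $\FF$ has Lipschitz constant $\OO(1/\kk)$ on the ball
$\|\xi\|\le2K_0$. For small $\eps$ this constant is less than $\frac12$, so $\FF$
maps the ball into itself and has a fixed point $\xi=p+q$ there.

Finally, \eqref{est:Lip} with $\xi_1=\xi$, $\xi_2=0$ and Lemma \ref{lem:source} give
\[
q=\frac{\GG_2[R]}{1+\eps^2}+\OO(\kk^{-1}e^{2t}\om)
=\GG_2[R_0]+\OO(\kk^{-1}e^{2t}\om).
\]
Evaluating at $x=ih$, where $\om\lesssim M$, we obtain Theorem
\ref{thm:unstable}.\qed

\section{The descent along the imaginary axis}\label{sec:axis}

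This section proves Proposition \ref{prop:axis}. For $0\le y\le h$, let
\[
P(y)=\Ip p(iy),\qquad Q(y)=\Ip q(iy),\qquad S(y)=\Ip H[p+q](iy).
\]
The functions $a$ and $R$ are even and real on $\RR$, so they are real on the
imaginary axis. Therefore $\Ip w(iy)=P+Q$ and $(1+\eps^2)S=\Ip f(w(iy))$. On this
axis $d\gtrsim1$, so $|a|\lesssim1$ and $|w|\lesssim M$. Since $f$ is a real cubic
polynomial,
\begin{equation}\label{est:S}
|S|\le|f(w)-f(\Rp w)|\lesssim M^2\big(|P|+|Q|\big).
\end{equation}
By \eqref{eq:system}, we have $P''+P=S$ and $Q''-\eps^{-2}Q=-S$, with
$P(0)=P'(0)=Q(0)=0$ and $Q'(0)=q'(0)$. Thus
\begin{align*}
P(y)&=\int_0^y\sin(y-s)\,S(s)\,ds,\\
Q(y)&=\eps\,q'(0)\sinh\frac y\eps-\int_0^y\eps\sinh\frac{y-s}\eps\;S(s)\,ds .
\end{align*}
Both kernels are bounded in modulus by $\eps e^{(y-s)/\eps}$. Let $\nu$ be the
maximum of $e^{-y/\eps}(|P|+|Q|)$ on $[0,h]$. By \eqref{est:S}, both integrals are
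$\OO(\eps M^2\nu\,e^{y/\eps})$. Hence $\nu\le\eps|q'(0)|+\OO(\eps^{1/3})\,\nu$, and
so $\nu\le2\eps|q'(0)|$. The formula for $Q(h)$ now reads
\[
Q(h)=\eps\,q'(0)\left(\sinh\frac h\eps+\OO\big(\eps^{1/3}e^{h/\eps}\big)\right),
\]
which proves Proposition \ref{prop:axis}.\qed

\appendix

\section{Proof of Lemma \ref{lem:coeff}}\label{app:coeff}

Let $s_n$ be the sum of the products $c_jc_kc_l$ with $j+k+l=n$ and $j,k,l<n$. It has
$\binom{n+2}2-3=\frac12(n-1)(n+4)$ terms, and \eqref{eq:recurrence} reads
\begin{equation}\label{eq:rec2}
b_n-b_{n-1}=\frac{6b_n+2s_n/(2n)!}{(2n+1)(2n+2)} .
\end{equation}
Since $(2n+1)(2n+2)>6$, this determines $b_n$, and induction gives $b_n>b_{n-1}>0$.
Consequently, the ratios $\varrho_n=c_n/c_{n-1}$ satisfy
\begin{equation}\label{est:lower}
\varrho_n=2n(2n-1)\,b_n/b_{n-1}\ge2n(2n-1).
\end{equation}

We prove \eqref{est:ratio} and \eqref{est:triple} by induction. For $n=1$ we have
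$b_1=2$ and $\varrho_1=4$, while \eqref{est:triple} is vacuous. Let $n\ge2$ and
assume \eqref{est:ratio} for all smaller indices. Together with \eqref{est:lower},
this gives $\varrho_1\le\dots\le\varrho_{n-1}$. In \eqref{est:triple} at least two
indices are positive, say $j$ and $k$. Hence
\[
c_jc_kc_l=\varrho_1\,(\varrho_1\cdots\varrho_j)(\varrho_2\cdots\varrho_k)
(\varrho_1\cdots\varrho_l)\le\varrho_1\,(\varrho_1\cdots\varrho_{n-1})=4c_{n-1},
\]
by comparing the $n-1$ factors in parentheses one by one. This is \eqref{est:triple}.
Since $n(2n-1)-(n-1)(n+4)=(n-2)^2\ge0$, it follows that
\[
s_n\le2(n-1)(n+4)\,c_{n-1}\le2n(2n-1)\,c_{n-1}\le c_n .
\]
Inserting this in \eqref{eq:rec2}, we get
\begin{equation}\label{est:bratio}
\frac{b_{n-1}}{b_n}\ge1-\frac8{(2n+1)(2n+2)}\ge\frac{2n(2n-1)}{(2n+1)(2n+2)},
\end{equation}
which gives \eqref{est:ratio} and closes the induction.

The first inequality in \eqref{est:bratio} shows that
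$0<\log(b_n/b_{n-1})\lesssim n^{-2}$. Thus $b_n$ increases to a finite limit, from
which it differs by $\OO(1/n)$.\qed

\end{document}
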